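\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Zam}{Remark}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The mean value of Frobenius numbers with three arguments: a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short elementary proof of Frolenkov's theorem on the mean value of Frobenius numbers with three arguments. It is uniform in the sides of the box over which the mean is taken, and it replaces the factor $N^{\varepsilon}$ in the remainder by a power of a logarithm. The remainder comes from one lattice point estimate in the plane and from the symmetry of the Frobenius number in its arguments.

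\section{Introduction}

Let $a,b,c$ be positive integers with $(a,b,c)=1$. Their Frobenius number $g(a,b,c)$ is the greatest integer outside the set $\{xa+yb+zc:\ x,y,z\in\Z,\ x,y,z\ge0\}$. As usual, we work with
$$f(a,b,c)=g(a,b,c)+a+b+c.$$
Using Kloosterman sums, A.\,V.~Ustinov \cite{Ustinov} showed that $f(a,b,c)$ behaves on average like $\frac8\pi\sqrt{abc}$. He averaged over $b$ and $c$, with relative error $O(a^{-1/6+\varepsilon})$, and conjectured that averaging over $a$ as well improves the exponent to $-1/2+\varepsilon$. D.\,A.~Frolenkov \cite{Frolenkov} proved the conjecture in the following form.

\begin{Th}\label{ThF}
For all positive real $x_1,x_2,x_3,N,\varepsilon$,
\begin{multline*}
\frac{1}{x_1x_2x_3N^{9/2}}\sum_{a\le x_1N}\sum_{b\le x_2N}\sum_{\substack{c\le x_3N\\(a,b,c)=1}}
\left(f(a,b,c)-\frac{8}{\pi}\sqrt{abc}\right)\\
\ll_\varepsilon N^{-1/2+\varepsilon}\left(
x_1^{1+\varepsilon}\frac{x_3^{\varepsilon}}{x_2^{\varepsilon}}+
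x_2^{1+\varepsilon}\frac{x_3^{\varepsilon}}{x_1^{\varepsilon}}+x_3^{1+\varepsilon}\right).
\end{multline*}
\end{Th}

The proof in \cite{Frolenkov} replaces the sum over $b,c$ by an integral. What remains is a four-dimensional sum with a congruence condition. It is split into fifteen parts, five of which are evaluated asymptotically, while ten are bounded by means of exponential sums. A different line of work starts from homogeneous dynamics and treats any number of arguments. It gives the limit distribution of Frobenius numbers (J.~Marklof \cite{Marklof}), a power rate of convergence to it (H.~Li \cite{Li}) and convergence of moments (A.~Str\"ombergsson \cite{Str}). To our knowledge it has not led to another proof of Theorem~\ref{ThF}.

We prove the following statement, which contains Theorem~\ref{ThF} (see \S\ref{final}).

\begin{Th}\label{ThMain}
For real $1\le A\le B\le C$ we have, with an absolute implied constant,
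$$
\sum_{a\le A}\sum_{b\le B}\sum_{\substack{c\le C\\(a,b,c)=1}}
\left(f(a,b,c)-\frac{8}{\pi}\sqrt{abc}\right)\ll ABC^2\log^5\frac{2AC}{B}.
$$
\end{Th}

Our first step is that of \cite[\S5]{Ustinov} and \cite[\S4]{Frolenkov}: we replace the sum over two variables by an integral. But we never evaluate the result. We use only its homogeneity, which shows that the normalized mean of $f$ hardly changes when two sides of the box are stretched by the same factor. Since $f$ is symmetric, these may be \emph{any} two sides, and such stretchings connect all boxes with one another. This yields an asymptotic formula with the required remainder and an unknown constant. The constant is then found by a passage to the limit, where no remainder is needed.

This use of symmetry (\S\ref{cubes}) is the main point of the paper, and we have not met it in earlier work on the problem. The known facts that we need, Lemmas~\ref{plane}, \ref{param} and~\ref{density}, are proved in full.

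\section{Notation and an auxiliary statement}

We write $\R_+=[0,\infty)$ and $\Z_+=\Z\cap\R_+$. The M\"obius function is $\mu$, and $\tau$ is the number of divisors. Implied constants are absolute unless a subscript says otherwise. For real $A,B,C\ge1$ put
$$
F(A,B,C)=\sum_{\substack{a\le A,\ b\le B,\ c\le C\\(a,b,c)=1}}f(a,b,c),\qquad
\Phi(A,B,C)=\frac{F(A,B,C)}{(ABC)^{3/2}}.
$$
Both functions are symmetric in $A,B,C$.

In the following standard estimate it matters that the remainder does not depend on the lattice.

\begin{Le}\label{plane}
Let $K\subset[0,D]^2$ be a convex set not containing the origin, and let $\psi:K\to[0,H]$ be continuous and non-decreasing in each variable. Then for every sublattice $\Gamma\subset\Z^2$ of finite index
$$
\sum_{(x,y)\in K\cap\Gamma}\psi(x,y)=\frac1{[\Z^2:\Gamma]}\iint_K\psi\,dx\,dy+O(HD).
$$
\end{Le}

\begin{proof}
If $D<1$, the sum is empty and the integral is at most $HD$. Let $D\ge1$, and extend $\psi$ by zero outside $K$. On each horizontal or vertical line $\psi$ has total variation at most $2H$. Hence its sum over an arithmetic progression of step $k$ on that line differs from $1/k$ times its integral by at most $2H$.

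The lattice has a basis $(m,l),(0,n)$ with $m,n\ge1$ and $mn=[\Z^2:\Gamma]$. We apply the last observation with $k=n$ on the vertical lines $x\in m\Z$, at most $2D$ of which meet $K$. Then we apply it with $k=m$ on the horizontal lines. This gives
$$
\sum_{K\cap\Gamma}\psi=\frac1n\int_0^D\sum_{x\in m\Z}\psi(x,y)\,dy+O(HD)
=\frac1{mn}\iint_K\psi\,dx\,dy+O(HD),
$$
as required.
\end{proof}

\section{On R\o dseth's formula}

For $w=(u_1,v_1,u_2,v_2,u_3,v_3)\in\R_+^6$ put $s_i=u_i+v_i$ and
\begin{gather}
a=a(w)=s_2s_3-v_2u_3=s_2v_3+u_2u_3=u_2s_3+v_2v_3,\label{a}\\
b=b(w)=u_3u_1+s_3v_1,\qquad c=c(w)=s_2u_1+v_2v_1,\label{bc}\\
\rho(w)=\max\{s_2b+v_3c,\ u_2b+s_3c\}.\notag
\end{gather}
These functions are non-decreasing in each coordinate of $w$. For $a\ne0$ the equations \eqref{bc} are equivalent to
\begin{equation}\label{inv}
av_1=s_2b-u_3c,\qquad au_1=s_3c-v_2b.
\end{equation}
Let $W$ be the set of $w\in\Z_+^6$ with $v_1,u_2,v_3\ge1$.

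The next lemma is R\o dseth's formula \cite{Rodseth}, written in the six parameters of Johnson \cite{Johnson} and Herzog \cite{Herzog}; see also \cite{Fel}. The proof uses R\o dseth's algorithm and the familiar L-shaped diagram \cite{BS,WC}. A geometric proof of the formula is also given in \cite{UstinovGeom}.

\begin{Le}\label{param}
Every triple of positive integers $a,b,c$ with $(a,b,c)=1$ has the form \eqref{a}, \eqref{bc} for exactly one $w\in W$. For this $w$ we have $f(a,b,c)=\rho(w)$.
\end{Le}

\begin{proof}
Put $\ell(x,y)=bx+cy$. The lattice $\Lambda=\{X\in\Z^2: a\mid\ell(X)\}$ has index $a$. Call a basis $P,Q$ of $\Lambda$ \emph{admissible} if
$$
P=(s_2,-u_3),\quad Q=(-v_2,s_3),\qquad 0\le v_2<s_2,\quad 0\le u_3<s_3,\quad \ell(P)>0.
$$
By \eqref{a} and \eqref{inv}, the required points $w$ correspond bijectively to the admissible bases with $\ell(Q)\ge0$.

\emph{Existence.} The Hermite normal form gives an admissible basis with $u_3=0$. Among all admissible bases take one with the least $s_2$. If $\ell(Q)<0$, then $v_2>0$ and $k=\lceil s_2/v_2\rceil\ge2$. The basis
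$$-Q=(v_2,-s_3),\qquad P+kQ=\bigl(-(kv_2-s_2),\ ks_3-u_3\bigr)$$
is then admissible, which contradicts the minimality of $s_2$. So $\ell(Q)\ge0$.

\emph{Uniqueness.} Order $\Z^2$ by the value of $\ell$, breaking ties by the value of $y$. In each coset of $\Lambda$ choose the least point belonging to $\Z_+^2$, and let $L$ be the set of these $a$ points. Take any admissible basis with $\ell(Q)\ge0$. The vectors $P$, $Q$ and $P+Q=(u_2,v_3)$ exceed $0$ in our order. So subtracting any of them from a point of $L$ leads out of $\Z_+^2$, that is,
\begin{equation}\label{L}
L\subset\bigl([0,s_2)\times[0,v_3)\bigr)\cup\bigl([0,u_2)\times[0,s_3)\bigr).
\end{equation}
The right side contains $s_2v_3+u_2u_3=a$ integer points, so $L$ consists of all of them. Thus $s_2$ and $s_3$ are the width and the height of $L$. Also $(0,u_3)$ and $(v_2,0)$ are the points of $L$ congruent modulo $\Lambda$ to $(s_2,0)$ and $(0,s_3)$. Hence $L$ determines the basis.

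\emph{The formula.} The values $\ell(X)$, $X\in L$, represent all classes modulo $a$. An integer $k\equiv\ell(X)\pmod a$ is a non-negative combination of $a,b,c$ if and only if $k\ge\ell(X)$. Therefore $g=\max_L\ell-a$ and $f=\max_L\ell+b+c$. The maximum is attained at $(s_2-1,v_3-1)$ or at $(u_2-1,s_3-1)$, which gives $f=\rho(w)$.
\end{proof}

\section{Extracting a homogeneous term}

\begin{Le}\label{hom}
For each $A\ge1$ there is a function $I_A$ with $I_A(tB,tC)=t^3I_A(B,C)$ for all $t,B,C>0$, such that
$$F(A,B,C)=I_A(B,C)+O\bigl(A^2(B+C)^2\log^52A\bigr)\qquad(B,C\ge1).$$
No ordering of $A,B,C$ is assumed.
\end{Le}

\begin{proof}
Let $\omega=(u_2,v_2,u_3,v_3)$ run over the points of $\Z_+^4$ with $u_2,v_3\ge1$ and $a\le A$. For fixed $\omega$, the quantities $b$ and $c$ are linear forms in $(u_1,v_1)$. Define a convex set and a lattice by
\begin{gather*}
K_\omega=\{(u_1,v_1)\in\R^2:\ u_1\ge0,\ v_1>0,\ b\le B,\ 0<c\le C\},\\
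\Gamma_{\omega,d}=\{(u_1,v_1)\in\Z^2:\ d\mid b,\ d\mid c\}.
\end{gather*}
By Lemma~\ref{param} and M\"obius inversion,
$$F(A,B,C)=\sum_\omega\sum_{d\mid a}\mu(d)\sum_{K_\omega\cap\Gamma_{\omega,d}}\rho.$$
We set
$$I_A(B,C)=\sum_\omega\sum_{d\mid a}\frac{\mu(d)}{[\Z^2:\Gamma_{\omega,d}]}\iint_{K_\omega}\rho\,du_1\,dv_1.$$
Replacing $(B,C)$ by $(tB,tC)$ dilates $K_\omega$ by $t$, and $\rho$ is homogeneous of degree one in $(u_1,v_1)$. So $I_A$ is homogeneous of degree three.

Put $m=s_2+u_3$ and $m'=s_3+v_2$. Since $b+c=mu_1+m'v_1$, on $K_\omega$ we have
$$s_1\le D=\frac{B+C}{\min(m,m')},\qquad \rho\le s_2b+s_3c\le2s_1s_2s_3\le2s_2s_3D.$$
By Lemma~\ref{plane}, each pair $\omega,d$ contributes to $F-I_A$ an amount
$$\ll s_2s_3D^2\le(B+C)^2\left(\frac{s_3}{m}+\frac{s_2}{m'}\right).$$
The substitution $u_2\leftrightarrow v_3$, $v_2\leftrightarrow u_3$ preserves $a$ and interchanges the last two fractions. Hence
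\begin{equation}\label{err}
F-I_A\ll(B+C)^2\sum_{a\le A}\tau(a)r(a),\qquad\text{where}\quad
r(a)=\sum_{\omega:\ a(\omega)=a}\frac{s_3}{m}.
\end{equation}

By \eqref{a} we have $s_3\le a/u_2$ and $u_2\le s_2\le m\le a$. Fix $a,u_2,s_2$, and let $e$ be the greatest common divisor of $u_2$ and $s_2$. Then $\omega$ is determined by $u_3$, and the congruence $u_2u_3\equiv a\pmod{s_2}$ confines $u_3$ to one class modulo $s_2/e$. So the $j$th smallest value of $m$ is at least $js_2/e$. Writing $u_2=eu$ and $s_2=es$, we get
$$r(a)\le\sum_{e,u,s,j\le a}\frac{a}{eu}\cdot\frac1{js}\ll a\log^42a.$$
It remains to insert this and $\sum_{a\le A}\tau(a)\ll A\log2A$ into \eqref{err}.
\end{proof}

\section{Reduction of the problem to large cubes}\label{cubes}

\begin{Le}\label{scale}
The limit $\kappa=\lim_{R\to\infty}\Phi(R,R,R)$ exists, and for $1\le A\le B\le C$
$$F(A,B,C)=\kappa(ABC)^{3/2}+O\left(ABC^2\log^5\frac{2AC}{B}\right).$$
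\end{Le}

\begin{proof}
The ratio $I_A(B,C)/(ABC)^{3/2}$ does not change when $B$ and $C$ are multiplied by $t$. So Lemma~\ref{hom} gives, for arbitrary $A,B,C,t\ge1$,
\begin{equation}\label{move}
\Phi(A,tB,tC)-\Phi(A,B,C)\ll\frac{A^{1/2}(B+C)^2}{(BC)^{3/2}}\log^52A.
\end{equation}
As $\Phi$ is symmetric, any of its three arguments may be the one that stays fixed.

\emph{Case 1: a cube.} For $R\ge1$ and $1\le t\le2$, apply \eqref{move} to each step of the chain
$$(R,R,R)\to(R,tR,tR)\to(tR,tR,t^2R)\to(t^2R,t^2R,t^2R).$$
We obtain $\Phi(R',R',R')-\Phi(R,R,R)\ll R^{-1/2}\log^52R$ for $R\le R'\le4R$. Adding these estimates at $R,4R,16R,\dots$ gives the same bound for all $R'\ge R$. Hence the limit $\kappa$ exists, and
\begin{equation}\label{cube}
\Phi(R,R,R)=\kappa+O(R^{-1/2}\log^52R).
\end{equation}

\emph{Case 2: an arbitrary box.} Let $1\le A\le B\le C$ and $R=AC/B$, so that $R\ge A$. Consider the two steps
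$$(A,B,C)\leftarrow(A,A,R)\to(R,R,R).$$
The left one multiplies the last two sides by $B/A$, and the right one multiplies the first two sides by $R/A$. By \eqref{move}, each changes $\Phi$ by $O(R^{1/2}A^{-1}\log^52R)$. This also absorbs the remainder in \eqref{cube}, so
$$\Phi(A,B,C)=\kappa+O(R^{1/2}A^{-1}\log^52R).$$
Since $(ABC)^{3/2}R^{1/2}A^{-1}=ABC^2$, the lemma follows.
\end{proof}

\section{Computation of the constant}

Let $\chi$ be the indicator function of the set of $w\in W$ with $c>0$ and $(a,b,c)=1$. For $w\in\R_+^6$ put $\chi_n(w)=\chi(\lfloor nw\rfloor)$, where the integer part is taken in each coordinate. Let $\rho_T(w)=\rho(w)$ if $a,b,c\le T$, and $\rho_T(w)=0$ otherwise. We use two calculations, which are carried out in the Appendix (Lemmas~\ref{density} and~\ref{integral}):
\begin{gather}
\lim_{n\to\infty}\int_{\R_+^6}\chi_n\psi\,dw=\frac1{\zeta(2)\zeta(3)}\int_{\R_+^6}\psi\,dw
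\qquad\text{for }\psi\in L^1(\R_+^6),\label{weak}\\
\int_{\R_+^6}\rho_T\,dw=\frac{32\pi}{81}\,T^{9/2}.\label{int}
\end{gather}

\begin{Le}\label{const}
We have $\displaystyle\kappa=\frac8\pi\cdot\frac{8}{27\zeta(3)}$.
\end{Le}

\begin{proof}
The functions $a,b,c$ are homogeneous of degree two in $w$, and $\rho$ is homogeneous of degree three. By Lemma~\ref{param},
\begin{equation}\label{riemann}
\Phi(n^2,n^2,n^2)=\frac1{n^6}\sum_{w\in W}\chi(w)\rho_1\left(\frac wn\right)
=\int_{\R_+^6}\chi_n(w)\rho_1\left(\frac{\lfloor nw\rfloor}{n}\right)dw.
\end{equation}
On $W$ we have $s_2,s_3\le a$, $v_1\le b$ and $u_1\le c$. So wherever the last integrand is non-zero, all coordinates of $\lfloor nw\rfloor$ are at most $n^2$. Each of $a,b,c$ is a sum of three products of two coordinates, so its value at $nw$ is then at most $n^2+3(2n^2+1)\le10n^2$. As $\rho$ is monotone, the integrand is bounded by $\rho_{10}(w)$, which is integrable by \eqref{int}.

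Further, $\rho_1(\lfloor nw\rfloor/n)\to\rho_1(w)$ outside the null set where one of $a,b,c$ equals~$1$. By dominated convergence, \eqref{riemann} equals $\int\chi_n\rho_1\,dw+o(1)$. Now \eqref{weak} and \eqref{int} give $\kappa=32\pi/(81\zeta(2)\zeta(3))$, which is the stated value.
\end{proof}

\section{Proof of the main result}\label{final}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
For $X\ge1$ we have $\sum_{k\le X}\sqrt k=\frac23X^{3/2}(1+O(1/X))$. By M\"obius inversion,
\begin{align*}
\sum_{\substack{a\le A,\ b\le B,\ c\le C\\(a,b,c)=1}}\sqrt{abc}
&=\frac8{27}(ABC)^{3/2}\sum_{d\le A}\frac{\mu(d)}{d^3}\left(1+O\left(\frac dA\right)\right)\\
&=\frac{8(ABC)^{3/2}}{27\zeta(3)}+O\left(\frac{(ABC)^{3/2}}{A}\right).
\end{align*}
The remainder is $O(ABC^2)$. Multiply by $8/\pi$ and subtract from the formula of Lemma~\ref{scale}. The main terms cancel by Lemma~\ref{const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThF}]
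Put $X_i=x_iN$. If some $X_i<1$, the sum is empty. Otherwise let $A\le B\le C$ be the numbers $X_i$ in increasing order, and let $R=AC/B\ge1$. By symmetry and Theorem~\ref{ThMain}, the triple sum is $O_\varepsilon(ABC\cdot CR^\varepsilon)$.

If $C=X_3$, then $R\le X_3$. If $C=X_1$, then $A/B\le X_3/X_2$, so $R\le X_1X_3/X_2$. Likewise, if $C=X_2$, then $R\le X_2X_3/X_1$. In all cases
$$
CR^\varepsilon\le N^{1+\varepsilon}\left(
x_1^{1+\varepsilon}\frac{x_3^{\varepsilon}}{x_2^{\varepsilon}}+
x_2^{1+\varepsilon}\frac{x_3^{\varepsilon}}{x_1^{\varepsilon}}+x_3^{1+\varepsilon}\right).
$$
Division by $x_1x_2x_3N^{9/2}=ABC\cdot N^{3/2}$ completes the proof.
\end{proof}

\begin{Zam}
For fixed $x_1,x_2,x_3$ and $N\ge2$, Theorem~\ref{ThMain} bounds the left side in Theorem~\ref{ThF} by $O_{x_1,x_2,x_3}(N^{-1/2}\log^5N)$.
\end{Zam}

\section{Appendix}

The first lemma expresses the known density of unimodular $2\times3$ matrices, see \cite{MRW}. Large primes are treated as in Ekedahl's sieve \cite{Ekedahl}.

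\begin{Le}\label{density}
Formula \eqref{weak} holds.
\end{Le}

\begin{proof}
We have $0\le\chi_n\le1$, and the indicators of the boxes $\Pi=\prod_{i=1}^6[0,\beta_i)$ span a dense subspace of $L^1(\R_+^6)$. Only $O_\Pi(n^5)$ integer points lie within distance $1$ of the boundary of $n\Pi$. So it suffices to show that, among the points of $n\Pi$ with positive integer coordinates, the proportion with $(a,b,c)=1$ tends to $1/(\zeta(2)\zeta(3))$.

Up to sign, $a,b,c$ are the $2\times2$ minors of
$$\begin{pmatrix}v_1&-s_2&u_3\\ u_1&v_2&-s_3\end{pmatrix}.$$
As $w$ runs over the residues modulo a prime $p$, this matrix runs once over all $2\times3$ matrices modulo $p$. A proportion $(1-p^{-2})(1-p^{-3})$ of them have rank two. By the Chinese remainder theorem, for fixed $Y$ the proportion of points for which $a,b,c$ have no common prime factor $p\le Y$ tends to $\prod_{p\le Y}(1-p^{-2})(1-p^{-3})$.

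Now we count the points with a common prime factor $p>Y$. Put $X=n\max\beta_i$; we may assume $X\ge3$. A prime $p\le X$ accounts for $O(p^4)$ residue classes, hence for $O(X^6/p^2)$ points. For the primes $p>X$, fix all coordinates except $u_1$. The number $a\le3X^2$ is then fixed and has at most two such prime factors. For each of them $p\nmid u_3$, so the condition $p\mid b=u_3u_1+s_3v_1$ leaves at most one value of $u_1$. In total there are $O(X^6/Y+X^5)$ points. Let $n\to\infty$ and then $Y\to\infty$.
\end{proof}

\begin{Le}\label{integral}
Formula \eqref{int} holds for every $T>0$.
\end{Le}

\begin{proof}
We integrate over the open orthant. First replace $(u_1,v_1)$ by $(b,c)$; by \eqref{bc}, $db\,dc=a\,du_1\,dv_1$. Then, for fixed $b,c>0$, make the linear substitution
$$bu_2=x+h,\qquad bv_2=y,\qquad cu_3=y+h,\qquad cv_3=z.$$
By \eqref{inv}, $av_1=x$ and $au_1=z+h$. So the orthant becomes the region $b,c>0$, $x,y,z>\max(0,-h)$. Writing $q=abc$, we have
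\begin{gather*}
q=xy+yz+zx+h(x+y+z)+h^2,\qquad \rho=x+y+z+\max(h,2h),\\
dw=\frac{db\,dc}{bc}\cdot\frac{dx\,dy\,dz\,dh}{q}.
\end{gather*}
The involution $(x,y,z,h)\mapsto(x+h,y+h,z+h,-h)$ preserves the region, the measure, $q$ and $\rho$. So we may integrate over $h>0$ and double the result.

For $h>0$ we have $\rho=\partial q/\partial h$. Taking $q$ as a variable in place of $h$, we find
\begin{equation}\label{V}
\int_{\R_+^6}\rho_T\,dw=2\int_0^T\!\!\int_0^T\frac{db\,dc}{bc}\int_0^{Tbc}V(q)\,\frac{dq}{q},
\end{equation}
where $V(q)=V(1)q^{3/2}$ is the volume of the set $\{x,y,z>0:\ xy+yz+zx<q\}$. The substitution $x=rt$, $y=r/t$ gives
$$
V(1)=\iint\limits_{\substack{x,y>0\\ xy<1}}\frac{1-xy}{x+y}\,dx\,dy
=\int_0^1(1-r^2)\,dr\int_0^\infty\frac{2\,dt}{1+t^2}=\frac{2\pi}3.
$$
Thus \eqref{V} equals $\frac{4\pi}3\left(\frac23T^{3/2}\right)^3=\frac{32\pi}{81}T^{9/2}$.
\end{proof}

\end{document}
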